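\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\oA}{\overline{\mathfrak A}}
\newcommand{\oF}{\overline{\mathfrak F}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\Ad}{Ad}
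\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\title{The extended resolvent algebra of Bose fields:\\
uniqueness of the Fock representation, absence of\\
thermal states and classification of dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Starting from the resolvent algebra of a non-relativistic Bose field, Buchholz
constructed C*-algebras of observables and of fields on which pair interactions
act by automorphisms. He proposed them as a setting for the thermodynamics of
infinite Bose systems. We show that, for translation invariant dynamics, the
resulting C*-dynamical systems have no thermal states. In every dimension, for
every admitted pair potential and at every temperature, the vacuum is the only
KMS state of the observables, and the field algebra has no KMS state. The reason
is a uniqueness theorem: every representation of the field algebra which acts on
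a separable Hilbert space, or has a separating vector for its weak closure, is a
multiple of the Fock representation. We also determine all passive states and all
ground states. These results hold as well for Siebert's extended CAR algebra.
Finally, for short range potentials in three or more dimensions, the interacting
Bose system is shown to be isomorphic to an ideal mixture of its bound clusters.
The cluster energies, with their multiplicities, form a complete invariant.
\end{abstract}

\section{Introduction}

The algebraic treatment of quantum spin systems rests on two facts. The time
evolution acts on a fixed C*-algebra, and the equilibrium phases are the KMS
states of this action~\cite{BrRo}. For interacting particles in continuous space
already the first fact is problematic. Buchholz~\cite{Bu1,Bu2} obtained it by
completing the gauge invariant part of the resolvent algebra~\cite{BuGr} with
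respect to the operator norms on the $n$-particle spaces. This gives an algebra
of observables $\oA$ and, after adjoining an isometry, a field algebra $\oF$.
Both are invariant under the dynamics for any continuous pair potential vanishing
at infinity. Time averages of their elements generate C*-dynamical systems
$\oA_0$ and $\oF_0$. The declared purpose of the construction is the study of
phase transitions, of the stability of equilibrium states, of condensates and of
broken symmetries in infinite space.

The second fact remained open. It was asked in~\cite{Bu1} whether thermodynamic
limits of Gibbs states are equilibria of the limit dynamics. Siebert~\cite{Si}
carried the construction over to fermions, posed the existence of KMS states as a
problem, and gave a sufficient condition for it.

We answer these questions in the negative. The vacuum is the only KMS state of
$\oA_0$, and $\oF_0$ has none, whatever the pair potential, the temperature and
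the chemical potential (Theorem~\ref{t:kms}). Behind this lies a kinematical
statement. Although $\oF$ describes infinitely many degrees of freedom, all its
representations on separable Hilbert spaces are multiples of the Fock
representation. The same is true of all representations whose weak closure has a
faithful normal state (Theorems~\ref{t:obs} and~\ref{t:field}).

Ground states escape this argument, so we treat them separately. Every passive
state, that is, every state obeying the second law in the form given by Pusz and
Woronowicz~\cite{PuWo}, turns out to be a ground state. The ground states are
exactly the limits of Fock states whose \emph{total} energy above the bottom of
the $n$-particle spectra tends to zero (Theorem~\ref{t:passive}). For
non-negative potentials in three or more dimensions they contain no particles
locally.

The mechanism can be pictured as follows. An element of $\oA$ is approximately
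localized on each $n$-particle space, but its size may grow arbitrarily fast
with~$n$. So the algebra contains operations which remove an entire cloud of
particles, however large, and put it down far away. By translation invariance
this costs almost no energy. No thermal state can be in balance with such
operations. We construct them by induction on the particle number.

What the dynamical systems do record is scattering theory. For short range
potentials in three or more dimensions we prove that the asymptotic creation
operators of the bound clusters generate the same algebra $\oF$ as the
interacting field (Theorem~\ref{t:free}). Hence two potentials give isomorphic
systems exactly when they have the same cluster energies and multiplicities
(Corollary~\ref{c:class}). A gas without bound states, however strongly it
interacts, is isomorphic to the ideal gas.

These results concern the completed algebras of~\cite{Bu1,Bu2,Si}. They do not
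exclude KMS states on the smaller algebra generated by the time translates of the
original observables, which is used in the recent article~\cite{Bu3}. They are
therefore consistent with the results on free gases in~\cite{BuYn}, and with the
KMS property of local observables which Deuchert, Lampart and Lemm~\cite{DLL}
established for lattice bosons. The obstructions found by Kanda~\cite{Kan} are of
another kind: they concern the failure of invariance of the uncompleted resolvent
algebra.

Several of our tools come from earlier work. The uniqueness theorem is analogous
to the automatic normality of separable representations of properly infinite von
Neumann algebras, which goes back to Feldman and Fell~\cite{FeFe}. The operators
constructed in its proof are modelled on the stability criterion of Hjelmborg and
R{\o}rdam~\cite{HjRo}. They are patched together with quasicentral approximate
units~\cite{Ar}, in the almost invariant form due to Kasparov~\cite{Kas}.
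Asymptotic creation operators for clusters are familiar from the non-relativistic
Haag--Ruelle theory~\cite{Sa}, and M{\o}ller morphisms from~\cite{Ro}. The
classification of the dynamics uses $n$-body asymptotic
completeness~\cite{SiSo,Gr} as an input.

Section~2 fixes the notation and lists the facts taken from~\cite{Bu1,Bu2}.
Section~3 contains the inductive construction. It is applied to representations
and KMS states in Section~4 and to passive states in Section~5, where fermions
are also treated. The dynamics are classified in Section~6, and Section~7
discusses the consequences. The estimates on asymptotic fields are proved in the
appendix.

\section{Preliminaries}

Let $\cF=\bigoplus_{n\ge0}\cF_n$ be the symmetric Fock space over $L^2(\RR^s)$,
$s\ge1$, with vacuum $\Omega$, number operator $N$ and spatial translations
$U(x)$. If an operator $A$ commutes with $N$, we write $A_n=A\res\cF_n$. For
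$\psi\in\cF_k$ we define the creation operator
\begin{equation}\label{e:create}
a^*(\psi)\Phi=\binom{n+k}{k}^{1/2}\Sym(\psi\otimes\Phi),\qquad \Phi\in\cF_n,
\end{equation}
where $\Sym$ is the projection onto symmetric functions. Its adjoint is
$a(\psi)$. For $k=1$ these are the usual canonical operators.

Let $\fC_k$ be the algebra of compact operators on $\cF_k$. The second
quantization $Q(C)$ of $C\in\fC_k$ vanishes on $\cF_n$ for $n<k$. For $n\ge k$ it
acts as $\binom nk\Sym\,(C\otimes1)$. Thus $Q(C)_k=C$ and
$Q(|\varphi\rangle\langle\psi|)=a^*(\varphi)a(\psi)$.

We consider the translation invariant Hamiltonians $H=\bigoplus_n H_n$,
\begin{equation}\label{e:H}
H_n=-\sum_{i=1}^n\Delta_i+\sum_{i\ne j}V(x_i-x_j),
\end{equation}
where $V\in C_0(\RR^s)$ is real and even. The case $V=0$ is included. We put
$\alpha_t=\Ad e^{itH}$ and use the same symbol for the action on operators on
$\cF_n$. The following facts are established in~\cite{Bu1}
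and~\cite[Sec.~3 and Thm.~5.3]{Bu2}.

\begin{itemize}
\item[(A)] The operators $\sum_{k=0}^nQ(C_k)\res\cF_n$ with $C_k\in\fC_k$ form a
separable unital C*-algebra $\fK_n$. Restricting the same sum to $\cF_{n-1}$
defines a surjective *-homomorphism $\kappa_n:\fK_n\to\fK_{n-1}$. A sequence
$A_n\in\fK_n$ is called \emph{coherent} if $\kappa_n(A_n)=A_{n-1}$ for $n\ge1$.
The algebra of observables $\oA$ consists of all operators $\bigoplus_nA_n$ given
by bounded coherent sequences. It contains the gauge invariant part $\fA$ of the
resolvent algebra, and $\oA\res\cF_n=\fK_n$.

\item[(B)] The field algebra $\oF$ is generated by $\oA$ and the isometry
$W_f=a^*(f)(1+N_f)^{-1/2}$, where $N_f=a^*(f)a(f)$ and $f$ is any normalized test
function. The gauge transformations $\gamma_u=\Ad e^{iuN}$ act pointwise norm
continuously on $\oF$, with fixed point algebra $\oA$.

\item[(C)] The group $\alpha$ leaves $\oA$ and $\oF$ invariant. It acts pointwise
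norm continuously on each $\fK_n$ and commutes with the maps $\kappa_n$. For
$F\in\oF$ and $g\in C_c(\RR)$, the time average $\int g(t)\alpha_t(F)\,dt$
belongs to $\oF$. It converges to $F$ in norm on each $\cF_n$ when $g$ runs
through a Dirac sequence.
\end{itemize}

Let $\oA_0\subset\oA$ and $\oF_0\subset\oF$ be the C*-algebras generated by the
time averages. They consist exactly of the elements with norm continuous orbits
under $\alpha$, since such an element is the norm limit of its averages. An
operator $F$ with $\gamma_u(F)=e^{imu}F$ is called a \emph{tensor of degree} $m$;
it maps $\cF_n$ into $\cF_{n+m}$. By Fej\'er's theorem, each of $\oF$ and $\oF_0$
is the closed linear span of its tensors. Moreover,
\begin{equation}\label{e:onto}
\oA_0\res\cF_n=\fK_n ,
\end{equation}
because the image of a C*-algebra is closed, and it is dense by (C).

The vacuum state is denoted by $\omega_0$. All representations are understood to
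be unital.

\section{Ideals, approximate units and transport of particles}

For $m\ge0$ let $\fI_m\subset\oA$ be the ideal of operators vanishing on
$\cF_0\oplus\dots\oplus\cF_m$. So $\fI_0$ is the kernel of $\omega_0$.
Correspondingly, let $\fJ_n\subset\fK_n$ be the kernel of
$\kappa_1\circ\dots\circ\kappa_n$, with $\fJ_0=\{0\}$. It consists of the sums in
(A) with $C_0=0$. The first lemma collects the elementary properties needed for
the induction.

\begin{lemma}\label{l:basic}
Let $n\ge1$.
\begin{itemize}
\item[(i)] The kernel of $\kappa_n$ is $\fC_n$.
\item[(ii)] If $K\in\fJ_n$ and $C\in\fC_n$, then $\|K\,U(x)\,C\|\to0$ as
$|x|\to\infty$.
\item[(iii)] There are positive operators $c_j\in1+\fC_n$ and $d_j\in\fC_n$ with
$c_j^2+d_j^2=1$ such that, for every $K\in\fK_n$ and for $j\to\infty$,
\begin{gather}
\|[c_j,K]\|+\|[d_j,K]\|\to0,\label{e:central}\\
\sup_{|t|\le1}\big(\|\alpha_t(c_j)-c_j\|+\|\alpha_t(d_j)-d_j\|\big)\to0,
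\label{e:invariant}\\
\limsup_j\|Kc_j\|\le\|\kappa_n(K)\|.\label{e:quotient}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Clearly $\kappa_n(\fC_n)=0$. Conversely, suppose that $\kappa_n$ annihilates
$\sum_{k\le n}Q(C_k)\res\cF_n$. Then this sum vanishes on
$\cF_0,\dots,\cF_{n-1}$. Evaluating it on these spaces in turn gives
$C_0=\dots=C_{n-1}=0$.

(ii) For $k\ge1$ the translations on $\cF_k$ tend weakly to zero. Hence
$C_kU(x)\to0$ strongly for compact $C_k$, and so $(C_k\otimes1)U(x)\to0$ strongly
on $\cF_k\otimes\cF_{n-k}$. Thus $KU(x)\to0$ strongly. Multiplication by a compact
operator on the right turns this into norm convergence.

(iii) Let $(u_l)$ be an approximate unit of $\fC_n$, consisting of positive
contractions, which is quasicentral for $\fK_n$~\cite{Ar}. For fixed $j$, the
averages $j^{-1}\int_0^j\alpha_t(u_l)\,dt$ have the same properties, because the
sets $\{\alpha_{-t}(K):0\le t\le j\}$ are norm compact. Since $\fK_n$ is
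separable, we can choose $l=l(j)$ so large that the resulting averages $e_j$ again
form a quasicentral approximate unit. They satisfy
$\|\alpha_t(e_j)-e_j\|\le2|t|/j$.

Put $c_j=(1-e_j)^{1/2}$ and $d_j=e_j^{1/2}$. Uniform approximation of the square
roots by polynomials gives \eqref{e:central} and \eqref{e:invariant}. For compact
$C$ we have $\|Cc_j\|^2=\|C(1-e_j)C^*\|\to0$. Therefore
$\limsup_j\|Kc_j\|\le\inf_{C\in\fC_n}\|K+C\|$, which equals $\|\kappa_n(K)\|$
by~(i).
\end{proof}

We now extend an operator from $n-1$ to $n$ particles. Where some particle is far
out in phase space, the extension acts like the given operator. On the remaining
states it applies a prescribed contraction $T$ and then translates all $n$
particles to a distant place. To keep track of the energy transfer, we fix
$\eta\ge0$ and write
\[
D_t(X)=\alpha_t(X)-e^{-i\eta t}X .
\]
So $D_t(X)=0$ for all $t$ means that $X$ lowers the energy by exactly $\eta$.

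\begin{lemma}\label{l:step}
Let $n\ge1$, let $Y\in\fJ_{n-1}$, and let $T$ be a contraction on $\cF_n$. There
is a sequence $Y_j\in\fJ_n$ with $\kappa_n(Y_j)=Y$ which has the following
properties as $j\to\infty$.
\begin{itemize}
\item[(a)] $\|Y_j\|\le\max(1,\|Y\|)+o(1)$.
\item[(b)] $\|KY_jL\|\le\|\kappa_n(K)\,Y\kappa_n(L)\|+o(1)$ for all $K\in\fJ_n$
and $L\in\fK_n$.
\item[(c)] Let $S=S^*\in\fK_n$ and $r\ge0$ satisfy $S\le T^*T$ and
$\kappa_n(S)\le Y^*Y+r$. Then $S\le Y_j^*Y_j+r+o(1)$.
\item[(d)] $\|D_t(Y_j)\|\le\|D_t(Y)\|+\|D_t(T)\|+o(1)$, uniformly for $|t|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\widehat Y\in\fK_n$ with $\kappa_n(\widehat Y)=Y$ and
$\|\widehat Y\|=\|Y\|$. Then $\widehat Y\in\fJ_n$. The operators $Td_j$ are
compact. By Lemma~\ref{l:basic}(ii) we can choose $x_j\in\RR^s$ such that
$\|KU(x_j)Td_j\|\le1/j$ for the first $j$ members $K$ of a dense sequence in
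$\fJ_n$. It follows that
\begin{equation}\label{e:far}
\|K\,U(x_j)Td_j\|\to0\qquad\text{for all }K\in\fJ_n .
\end{equation}
Define
\[
Y_j=\widehat Yc_j+U(x_j)Td_j .
\]
This differs from $\widehat Y$ by a compact operator, so $Y_j\in\fJ_n$ and
$\kappa_n(Y_j)=Y$. Applying \eqref{e:far} to $K=\widehat Y^*$ gives
\begin{equation}\label{e:square}
Y_j^*Y_j=c_j\widehat Y^*\widehat Yc_j+d_jT^*Td_j+o(1)
\end{equation}
in norm. Since $c_j^2+d_j^2=1$, this proves (a).

By \eqref{e:far} and \eqref{e:central} we have $KY_jL=K\widehat YLc_j+o(1)$. So
(b) follows from \eqref{e:quotient}.

For (c), let $C$ be the positive part of $S-\widehat Y^*\widehat Y-r$. By
assumption $\kappa_n(C)=0$, whence $\|Cc_j\|\to0$. Relation \eqref{e:central}
gives $S=c_jSc_j+d_jSd_j+o(1)$. Together with \eqref{e:square} we obtain
\[
S-Y_j^*Y_j=c_j(S-\widehat Y^*\widehat Y)c_j+d_j(S-T^*T)d_j+o(1)
\le c_j(C+r)c_j+o(1)\le r+o(1).
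\]

Finally, the translations commute with $H$. So \eqref{e:invariant} implies
\[
D_t(Y_j)=D_t(\widehat Y)c_j+U(x_j)D_t(T)d_j+o(1),
\]
uniformly for $|t|\le1$. The set $\{D_t(\widehat Y):|t|\le1\}\subset\fK_n$ is norm
compact, so the bound \eqref{e:quotient} holds uniformly on it. As
$\kappa_n(D_t(\widehat Y))=D_t(Y)$, this proves (d).
\end{proof}

The errors in this lemma can be made summable over $n$. This yields the result on
which the next two sections rest. It is here that we use that $\oA$ contains
\emph{all} bounded coherent sequences.

\begin{proposition}\label{p:transport}
Let $\varepsilon>0$ and $\eta\ge0$. Let $T=\bigoplus_nT_n$ be a contraction on
$\cF$ with
\begin{equation}\label{e:T}
T_0=0,\qquad\|D_t(T_n)\|\le2^{-n}\varepsilon\quad\text{for }|t|\le1,\ n\ge1 .
\end{equation}
For $m\ge0$ let $K^{(m)}\in\fI_0$ and $L^{(m)},S^{(m)}\in\oA$ be given, with
$S^{(m)}$ selfadjoint and $S^{(m)}\le T^*T$. Assume that
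$L^{(m)},S^{(m)}\in\fI_m$ for $m\ge1$. Then there is an operator
$X\in\fI_0\cap\oA_0$ with $\|X\|\le1+\varepsilon$ such that
\begin{align}
\|K^{(i)}XL^{(m)}\|&\le2^{-m}\varepsilon, && 0\le i\le m,\label{e:X1}\\
S^{(m)}&\le X^*X+2^{-m}\varepsilon, && m\ge0,\label{e:X2}\\
\|D_t(X)\|&\le2\varepsilon, && |t|\le1.\label{e:X3}
\end{align}
\end{proposition}

\noindent\textbf{Remark:} The operator $T$ need not belong to $\oA$.

\begin{proof}
Put $r_{m,n}=\sum_{l=m+1}^n2^{-l}\varepsilon$, which is zero if $m\ge n$. We
construct a coherent sequence $X_n\in\fJ_n$ such that, for all $0\le i\le m$,
\begin{equation}\label{e:induction}
\|X_n\|\le1+r_{0,n},\qquad
\|K^{(i)}_nX_nL^{(m)}_n\|\le r_{m,n},\qquad
S^{(m)}_n\le X_n^*X_n+r_{m,n},
\end{equation}
and such that, for $n\ge1$ and $|t|\le1$,
\begin{equation}\label{e:modulus}
\|D_t(X_n)\|\le\|D_t(X_{n-1})\|+2^{1-n}\varepsilon .
\end{equation}
We start with $X_0=0$. It satisfies \eqref{e:induction} because
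$S^{(m)}_0\le T_0^*T_0=0$.

Given $X_{n-1}$, apply Lemma~\ref{l:step} to $Y=X_{n-1}$ and $T_n$. For $m\ge n$
the last two conditions in \eqref{e:induction} hold for any $X_n$, since
$L^{(m)}_n=S^{(m)}_n=0$. Only finitely many conditions remain, and in each of them
the bound at level $n$ exceeds the bound at level $n-1$ by $2^{-n}\varepsilon$.
By (a)--(c) they hold for $X_n=Y_j$ if $j$ is large enough. By (d) and
\eqref{e:T}, so does \eqref{e:modulus}.

The sequence $(X_n)$ is bounded and coherent, so it defines $X\in\fI_0$. The
inequalities \eqref{e:X1}--\eqref{e:X3} follow by summation. Moreover, the maps
$\kappa_n$ are contractive, so $\|D_t(X_n)\|$ increases with $n$. Hence
\eqref{e:modulus} gives, for every $m$,
\[
\|D_t(X)\|\le\|D_t(X_m)\|+2^{1-m}\varepsilon,\qquad|t|\le1 .
\]
By (C) the first term on the right tends to zero with $t$. Since $m$ is
arbitrary, $\|D_t(X)\|\to0$. So $X$ has a norm continuous orbit and belongs to
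$\oA_0$.
\end{proof}

\section{Representations and equilibrium states}

We call a representation $\pi$ \emph{countably decomposable} if the von Neumann
algebra generated by it has a faithful normal state. Every representation on a
separable Hilbert space has this property. So does every representation whose
weak closure has a separating vector.

\begin{theorem}\label{t:obs}
Let $\fB$ be a C*-algebra with $\oA_0\subset\fB\subset\oA$. Every countably
decomposable representation of $\fB$ is a direct sum of multiples of its
representations on the spaces $\cF_n$, $n\ge0$.
\end{theorem}

\begin{proof}
Let $\pi$ be such a representation on $\cH$. Let $z_m$ be the projection onto the
closed span of $\pi(\fI_m\cap\fB)\cH$. These projections lie in the center of
$\pi(\fB)''$ and decrease to a projection $z$. We first show that $z=0$.

Suppose not. Restricting $\pi$ to $z\cH$, we may assume that $\cH\neq0$ and
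$z_m=1$ for all $m$. Let $\varphi$ be a faithful normal state on $\pi(\fB)''$. An
approximate unit of $\fI_m\cap\fB$ converges strongly to $1$ in $\pi$. So there
are positive contractions $A^{(m)}\in\fI_m\cap\fB$ with
\[
\varphi\big((1-\pi(A^{(m)}))^2\big)\le\varphi\big(1-\pi(A^{(m)})\big)\le2^{-m}.
\]
Since $\varphi$ is faithful and normal, it follows that $\pi(A^{(m)})\to1$
strongly.

Apply Proposition~\ref{p:transport} with $\varepsilon=1$, $\eta=0$,
$T=1-|\Omega\rangle\langle\Omega|$ and $K^{(m)}=L^{(m)}=S^{(m)}=A^{(m)}$. It
provides $X\in\oA_0\subset\fB$ with
\[
\|A^{(i)}XA^{(m)}\|\le2^{-m}\quad(i\le m),\qquad A^{(m)}\le X^*X+2^{-m}.
\]
In the first relation let $m\to\infty$ and then $i\to\infty$. This gives
$\pi(X)=0$. The second relation gives $\pi(X)^*\pi(X)\ge1$. This contradiction
shows that $z=0$.

Put $z_{-1}=1$ and $\cH_n=(z_{n-1}-z_n)\cH$, so that $\cH=\bigoplus_{n\ge0}\cH_n$.
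On $\cH_n$ the ideal $\fI_n\cap\fB$ acts as zero. By \eqref{e:onto}, the
subrepresentation on $\cH_n$ is therefore a representation of $\fK_n$. For $n=0$
it is a multiple of $\omega_0$. For $n\ge1$ it is non-degenerate on the image of
$\fI_{n-1}\cap\fB$, which is $\ker\kappa_n=\fC_n$. A non-degenerate representation
of the compact operators is a multiple of the defining one, and it has a unique
extension to $\fK_n$. This proves the theorem.
\end{proof}

For the field algebra the multiplicities of the sectors are forced to agree.

\begin{theorem}\label{t:field}
Every countably decomposable representation of $\oF$, or of $\oF_0$, is a multiple
of the Fock representation. In particular, every automorphism of $\oF$ is
implemented by a unitary operator on $\cF$.
\end{theorem}

\begin{proof}
Let $\pi$ be such a representation on $\cH$, and let $\fB=\oA$, respectively
$\fB=\oA_0$. The restriction of $\pi$ to $\fB$ is countably decomposable. So we
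have the decomposition $\cH=\bigoplus_n\cH_n$ of the preceding proof, in which
$\bigoplus_{k\le n}\cH_k$ is the common kernel of $\pi(\fI_n\cap\fB)$. The last
statement remains true for $n<0$ if we put $\fI_n=\oA$ and $\cH_n=0$ in that case.

A tensor $F$ of degree $m$ satisfies $F^*\fI_{n+m}F\subset\fI_n$. Hence $\pi(F)$
maps $\bigoplus_{k\le n}\cH_k$ into $\bigoplus_{k\le n+m}\cH_k$. Combining this
with the same statement for $F^*$ gives
\begin{equation}\label{e:shift}
\pi(F)\cH_n\subset\cH_{n+m}.
\end{equation}
Consequently $\langle\Phi,\pi(F)\Psi\rangle=\omega_0(F)\langle\Phi,\Psi\rangle$
for $\Phi,\Psi\in\cH_0$, first for tensors and then for all $F$. So $\cH_0$
generates a multiple of the GNS representation of $\omega_0$, which is the Fock
representation.

Let $\cH'$ be the orthogonal complement of this subrepresentation, and let
$\cH'_n=\cH'\cap\cH_n$. Then $\cH'=\bigoplus_n\cH'_n$ and $\cH'_0=0$. Given $n$,
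choose a tensor $F\in\oF_0$ of degree $-n$ which does not vanish on $\cF_n$; a
suitable time average of $W_f^{*n}$ will do. By \eqref{e:shift}, $\pi(F^*F)$
vanishes on $\cH'_n$. But $\cH'_n$ carries a multiple of the representation of
$\fB$ on $\cF_n$, where $F^*F$ is not zero. Thus $\cH'_n=0$ for all $n$.

For the last assertion, note that an automorphism of $\oF$ is an irreducible
representation on the separable space $\cF$.
\end{proof}

For example, the Araki--Woods representations~\cite{ArWo} of a gas of positive
density act on separable spaces and are not normal with respect to the Fock
representation of $\fA$. So they cannot be extended to $\oA$ on the same Hilbert
space.

We turn to equilibrium. Recall that a KMS state of a C*-dynamical system at
inverse temperature $\beta\in\RR\setminus\{0\}$ is stationary, and that its GNS
vector is separating for the weak closure of the
algebra~\cite[Sec.~5.3.1]{BrRo}. For states on $\oA$ we impose the KMS condition
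only on the subalgebra $\oA_0$. Stronger versions of the condition are then
covered as well.

\begin{theorem}\label{t:kms}
Let $H$ be any Hamiltonian of the form \eqref{e:H}, and let
$\beta\in\RR\setminus\{0\}$.
\begin{itemize}
\item[(i)] The vacuum is the only $\beta$-KMS state of $(\oA_0,\alpha)$. It is
also the only state on $\oA$ whose restriction to $\oA_0$ is a $\beta$-KMS state.
\item[(ii)] For no chemical potential $\mu\in\RR$ does $\oF_0$ have a $\beta$-KMS
state for the dynamics $t\mapsto\Ad e^{it(H-\mu N)}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The vacuum is a stationary character of $\oA_0$, hence a KMS state. Let
$\omega$ be any $\beta$-KMS state. Its GNS representation is countably
decomposable. By Theorem~\ref{t:obs} there are positive trace class operators
$\rho_n$ on $\cF_n$ such that $\omega(A)=\sum_n\Tr\rho_nA_n$. They are unique,
since the representations on the spaces $\cF_n$ are irreducible and have
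different kernels. As $\omega$ is stationary, $\rho_n$ commutes with $e^{itH_n}$.
If $\rho_n\ne0$, it has a finite dimensional eigenspace, which then contains an
eigenvector of $H_n$. For $n\ge1$ there is no such vector, because the center of
mass moves freely. Hence $\omega=\omega_0$.

Now let $\omega$ be a state on $\oA$ which agrees with $\omega_0$ on $\oA_0$. Let
$A\in\fI_0$ with $0\le A\le1$. Apply Proposition~\ref{p:transport} with $\eta=0$,
$T=1-|\Omega\rangle\langle\Omega|$ and $S^{(0)}=A$, all other data being zero. It
gives $X\in\fI_0\cap\oA_0$ with $A\le X^*X+\varepsilon$. Thus
$\omega(A)\le\varepsilon$ for every $\varepsilon>0$. So $\omega$ vanishes on
$\fI_0$ and equals $\omega_0$.

(ii) Such a state would restrict to a $\beta$-KMS state of $(\oA_0,\alpha)$, hence
to the vacuum. Let $F\in\oF_0$ be a tensor of degree $-1$ with $F^*\Omega\ne0$.
The state would vanish on $F^*F$ but not on $FF^*$. This is impossible if its GNS
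vector is separating.
\end{proof}

Thus a weak-* limit of trapped Gibbs states on $\oA$ satisfies the KMS condition
for $(\oA_0,\alpha)$ only if all particles have disappeared in the limit.

\section{Passivity and ground states}

Let $\delta$ be the generator of $\alpha$ on $\oA_0$. A state $\omega$ is
\emph{passive}~\cite{PuWo} if $-i\omega(u^*\delta(u))\ge0$ for all unitaries $u$
in the domain of $\delta$ which are connected to $1$. This says that no work can
be gained in a cyclic process. We use three standard facts,
see~\cite[Sec.~5.3.1]{BrRo}. Ground states are passive. A passive state satisfies
$-i\omega(B\delta(B))\ge0$ for selfadjoint $B$ in the domain of $\delta$. And
$\omega$ is a ground state if and only if $\omega(A^*A)=0$ for all time averages
$A$ whose energy transfer lies in a compact subset of $(-\infty,0)$.

Applying the second fact to the real and imaginary parts of an operator $Z$ in
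the domain of $\delta$, we find that a passive state satisfies
\begin{equation}\label{e:passive}
-i\,\omega\big(Z^*\delta(Z)+Z\delta(Z^*)\big)\ge0 .
\end{equation}
Let $\Sigma_n$ be the bottom of the spectrum of $H_n$, and put
$H'=\bigoplus_n(H_n-\Sigma_n)$. On the observables, $H'$ generates the same
dynamics as $H$. Let $P_\eta$ be its spectral projection for the interval
$[0,\eta]$.

\begin{theorem}\label{t:passive}
For a state $\omega$ on $\oA$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] The restriction of $\omega$ to $\oA_0$ is passive.
\item[(ii)] The restriction of $\omega$ to $\oA_0$ is a ground state.
\item[(iii)] For every $\eta>0$, the state $\omega$ lies in the weak-* closed
convex hull of the states given by unit vectors in $P_\eta\cF$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remark:} Every state on $\oA_0$ extends to $\oA$. So the theorem
describes all passive states of $(\oA_0,\alpha)$.

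\begin{proof}
(iii) $\Rightarrow$ (ii): If the energy transfer of $A$ lies in a compact subset
of $(-\infty,0)$, then $AP_\eta=0$ for small $\eta$. Hence $\omega(A^*A)=0$. The
implication (ii) $\Rightarrow$ (i) was recalled above.

(i) $\Rightarrow$ (iii): Fix $\eta>0$ and write $P=P_\eta$. By the Hahn--Banach
theorem it suffices to show that $\omega(B)\le0$ for every selfadjoint $B\in\oA$
with $PBP\le0$. Let $\vartheta>0$ and $\lambda=1+\|B\|+\|B\|^2/\vartheta$. For all
$\Psi\in\cF$,
\[
\langle\Psi,B\Psi\rangle\le2\|B\|\,\|P\Psi\|\,\|(1-P)\Psi\|+\|B\|\,\|(1-P)\Psi\|^2
\le\vartheta\|\Psi\|^2+\lambda\|(1-P)\Psi\|^2 .
\]
So $S=(B-\vartheta)/\lambda$ satisfies $S\le1-P$. We show that $\omega(S)\le0$.
Since $\vartheta$ is arbitrary, this gives the claim.

Let $0<\varepsilon\le1$. We first construct a partial isometry $T$ with
$T^*T=1-P$ which lowers the energy by approximately $\eta$. For $n\ge1$ the
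spectrum of $H'_n$ is $[0,\infty)$, owing to the motion of the center of mass.
Hence each interval of positive length in $[0,\infty)$ has an infinite
dimensional spectral subspace. Put $\ell_n=2^{-n-1}\varepsilon$. Let $T_n$ vanish
on $P\cF_n$ and, for each $j\ge0$, let it map the spectral subspace of
$(\eta+j\ell_n,\,\eta+(j+1)\ell_n]$ unitarily onto that of
$(j\ell_n,\,(j+1)\ell_n]$. On each of these subspaces $D_t(T_n)$ has norm at most
$2\ell_n|t|$, and different subspaces have orthogonal images. So \eqref{e:T} holds
with $T_0=0$.

Let $(\pi,\Phi)$ be the GNS representation of $\omega\res\oA_0$. Let $z$ be the
strong limit in $\pi$ of an approximate unit of $\fI_0\cap\oA_0$. Choose a
positive contraction $A$ in this ideal with $\|(z-\pi(A))\Phi\|\le\varepsilon$.
Apply Proposition~\ref{p:transport} with $K^{(0)}=A$, $L^{(0)}=1$ and $S^{(0)}=S$,
all other data being zero. We obtain $X\in\fI_0\cap\oA_0$ with
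\[
\|X\|\le2,\qquad\|AX\|\le\varepsilon,\qquad S\le X^*X+\varepsilon,\qquad
\sup_{|t|\le1}\|D_t(X)\|\le2\varepsilon .
\]
Since $\pi(X^*)=\pi(X^*)z$, we have
\begin{equation}\label{e:range}
\omega(XX^*)^{1/2}\le\|X\|\,\|(z-\pi(A))\Phi\|+\|X^*A\|\le3\varepsilon .
\end{equation}

Fix a smooth probability density $g$ with support in $[-1,1]$, and put
$Z=\int g(t)e^{i\eta t}\alpha_t(X)\,dt$. This operator lies in the domain of
$\delta$, and $\|Z\|\le2$, $\|Z-X\|\le2\varepsilon$. Integration by parts and
$\int g'=0$ give
\[
\delta(Z)+i\eta Z=-\int g'(t)\,e^{i\eta t}D_t(X)\,dt .
\]
The norm of the right hand side is at most $2\varepsilon\|g'\|_1$. Inserting this
in \eqref{e:passive} yields
\[
\eta\,\omega(Z^*Z)\le\eta\,\omega(ZZ^*)+8\varepsilon\|g'\|_1 .
\]
With \eqref{e:range} it follows that $\omega(X^*X)\le c\,\varepsilon$, where $c$
depends only on $\eta$ and $g$. Thus $\omega(S)\le(c+1)\varepsilon$. Since $S$
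does not depend on $\varepsilon$, the proof is complete.
\end{proof}

Condition (iii) bounds the total excitation energy of an unconfined system,
independently of its particle number. A repulsive gas cannot meet it unless it
has dispersed.

\begin{corollary}\label{c:empty}
Let $s\ge3$ and $V\ge0$. Every state on $\oA$ whose restriction to $\oA_0$ is
passive coincides with the vacuum on $\fA$.
\end{corollary}

\begin{proof}
Here $\Sigma_n=0$, and $H$ dominates the kinetic energy. For a normalized test
function $f$ the number $c_f=\|(-\Delta)^{-1/2}f\|^2$ is finite, and
$|f\rangle\langle f|\le c_f(-\Delta)$. Let $E_f=W_fW_f^*\in\oA$ be the projection
onto the states in which the mode $f$ is occupied. Then $E_f\le N_f\le c_fH$. By
Theorem~\ref{t:passive}, the given state satisfies $\omega(E_f)\le c_f\eta$ for
all $\eta>0$. So $\omega(E_f)=0$.

Now let $A\in\fA$ involve only the modes in the span of orthonormal test functions
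$f_1,\dots,f_k$. Such operators are dense in $\fA$. The projection
$\Pi=\prod_i(1-E_{f_i})$ satisfies $\omega(\Pi)=1$ and $\Pi A\Pi=\omega_0(A)\Pi$.
Hence $\omega(A)=\omega_0(A)$.
\end{proof}

Bose statistics played no essential role so far. Siebert~\cite{Si} completes the
gauge invariant CAR algebra, and the spaces of tensors of each degree, within the
bounded operators on the antisymmetric Fock space, using the norms on the
$n$-particle spaces. He then obtains C*-dynamical systems for the Hamiltonians
\eqref{e:H} by taking time averages.

\begin{corollary}\label{c:fermi}
Theorems~\ref{t:obs}, \ref{t:field}, \ref{t:kms} and~\ref{t:passive} hold for the
extended CAR algebras of~\cite{Si} and their subalgebras generated by time
averages.
\end{corollary}

\begin{proof}
Properties (A) and (C) hold with antisymmetrization in place of $\Sym$,
see~\cite[Thm.~2.1, Cor.~2.2 and Sec.~3]{Si}. Of (B) we used only that the field
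algebra is spanned by its tensors, that those of degree zero are the observables,
and that some tensor of degree $-n$ does not vanish on $\cF_n$. The first two
properties hold by definition. For the third, take $a(f_1)\cdots a(f_n)$ with
orthonormal $f_i$. The proofs then apply without change.
\end{proof}

In particular, the quasifree KMS states of the ideal Fermi gas have no KMS
extension to these dynamical systems. Moreover, the sufficient condition for the
KMS property proposed in~\cite[Sec.~2]{Si} fails for every limit state other than
the vacuum.

\section{Bound clusters, asymptotic fields and dynamics}

We return to bosons and assume in this section that
\begin{equation}\label{e:short}
s\ge3,\qquad|V(x)|\le c\,(1+|x|)^{-\nu}\quad\text{for some }\nu>1 .
\end{equation}
There is no restriction on the sign or the size of $V$. Separating the center of
mass, we write $\cF_k=L^2(\RR^s)\otimes\cG_k$ and
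$H_k=k^{-1}P^2\otimes1+1\otimes h_k$. Here $P$ is the total momentum,
$\cG_1=\CC$ and $h_1=0$. Let $\fh_k\subset\cF_k$ be the closed span of the vectors
$f\otimes u$, where $u$ is an eigenvector of $h_k$. So $\fh_1=\cF_1$, and
$\fh=\bigoplus_{k\ge1}\fh_k$ is the space of single bound clusters.

The \emph{ideal mixture} of these clusters lives on the symmetric Fock space
$\cF(\fh)$. Its energy, momentum and mass are the second quantizations of the
restrictions of $H$, $P$ and $N$ to $\fh$. We give the creation operators of
vectors in $\fh_k$ the degree $k$, and the annihilation operators the degree $-k$.
Let $\cP_m(\fh)$ be the space of operators on the vectors of bounded mass whose
restriction to each subspace of mass at most $n$ is a norm limit of polynomials of
degree $m$ in the creation and annihilation operators. Here a polynomial has
degree $m$ if the degrees in each of its monomials add up to $m$. The elements of
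$\cP_m(\fh)$ need not be bounded. Clearly
$\cP_m(\fh)\cP_l(\fh)\subset\cP_{m+l}(\fh)$ and $\cP_m(\fh)^*=\cP_{-m}(\fh)$.

We define the field algebra $\oF(\fh)$ of the mixture as the closed linear span of
the bounded elements of the spaces $\cP_m(\fh)$, $m\in\ZZ$. For the single species
$\cF_1$ we write $\cP_m=\cP_m(\cF_1)$. In this case the definition reproduces the
algebra $\oF$.

\begin{lemma}\label{l:poly}
The space $\cP_0$ consists of all coherent sequences, and $\oF(\cF_1)=\oF$. Each
$\cP_m$ is invariant under $\alpha$, and $a^*(\psi)\in\cP_k$ for $\psi\in\cF_k$.
\end{lemma}

\begin{proof}
After normal ordering, polynomials of degree zero are sums of operators $Q(C_k)$.
So they define coherent sequences, and their restrictions to $\cF_n$ are dense in
$\fK_n$. The norm of a coherent sequence on $\cF_0\oplus\dots\oplus\cF_n$ equals
its norm on $\cF_n$. This identifies $\cP_0$.

On each such subspace $(1+N_f)^{-1/2}$ agrees with a polynomial in $N_f$, so
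$W_f\in\cP_1$. For $m\ge0$, the identity $F=(FW_f^{*m})W_f^m$ shows that
$\cP_m=\cP_0W_f^m$. It also shows that the bounded elements of $\cP_m$ form the
space $\oA\,W_f^m$, which is the space of tensors of degree $m$ in $\oF$. Taking
adjoints and closed spans gives $\oF(\cF_1)=\oF$. By (C), $\alpha_t$ preserves
$\cP_0$ and maps $W_f$ to a tensor of degree one in $\oF$. So it preserves each
$\cP_m$. The last assertion follows from \eqref{e:create} by approximating $\psi$
with sums of symmetrized product vectors.
\end{proof}

The asymptotic fields of the clusters exist in the topology which defines the
spaces $\cP_m$. The next lemma is proved in the appendix.

\begin{lemma}\label{l:fields}
Assume \eqref{e:short}.
\begin{itemize}
\item[(i)] For $\psi\in\fh_k$ the limit
$b^*(\psi)=\lim_{t\to\infty}\alpha_t\big(a^*(e^{-itH}\psi)\big)$ exists in norm on
each $\cF_n$. It belongs to $\cP_k$.
\item[(ii)] For $\varphi\in\fh_l$ and $\psi\in\fh_k$ one has, on vectors of
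bounded particle number,
\[
[b(\varphi),b^*(\psi)]=\langle\varphi,\psi\rangle\,1,\qquad
[b^*(\varphi),b^*(\psi)]=0,\qquad b(\varphi)\Omega=0 .
\]
\item[(iii)] The vectors $b^*(\psi_1)\cdots b^*(\psi_r)\Omega$ with
$\psi_i\in\fh_{k_i}$ and $k_1+\dots+k_r=n$ are total in $\cF_n$.
\end{itemize}
\end{lemma}

Part (iii) is asymptotic completeness of the states. We now show that it implies
asymptotic completeness of the algebra.

\begin{theorem}\label{t:free}
Assume \eqref{e:short}. There is a unitary operator $\Lambda:\cF(\fh)\to\cF$ which
carries the energy, momentum and mass of the ideal mixture to $H$, $P$ and $N$,
and which satisfies
\[
\Lambda\,\oF(\fh)\,\Lambda^*=\oF .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:fields}(ii) there is an isometry $\Lambda$ which maps the vacuum
to $\Omega$ and intertwines the creation operators on $\cF(\fh)$ with the
operators $b^*(\psi)$. It is unitary by part (iii). The definition of $b^*(\psi)$
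gives $\alpha_t(b^*(\psi))=b^*(e^{itH}\psi)$, and the analogous relations hold for
spatial translations and gauge transformations. So $\Lambda$ intertwines the three
generators.

Put $\cP'_m=\Lambda\cP_m(\fh)\Lambda^*$. By Lemma~\ref{l:fields}(i) we have
$\cP'_m\subset\cP_m$. It remains to prove equality.

Let $\fD_n\subset\fK_n$ be the norm closure of the restrictions to $\cF_n$ of the
polynomials of degree zero in the operators $b^*,b$. It is a C*-algebra. These
polynomials lie in $\cP_0$ and so define coherent sequences. Hence
$\kappa_n(\fD_n)=\fD_{n-1}$. Consider a monomial
\[
b^*(\psi_1)\cdots b^*(\psi_r)\,b(\varphi_1)\cdots b(\varphi_q)
\]
in which the $\psi_i$ have total mass $n$, and so do the $\varphi_i$. On $\cF_n$
it acts as the rank one operator formed from two of the vectors in
Lemma~\ref{l:fields}(iii). Since these vectors are total, $\fD_n$ contains
$\fC_n=\ker\kappa_n$. Starting from $\fD_0=\CC=\fK_0$, we conclude by induction
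that $\fD_n=\fK_n$ for all $n$. As in Lemma~\ref{l:poly}, this means that
$\cP'_0=\cP_0$.

Finally, for normalized $f\in\fh_1$ the operator
$W'=b^*(f)(1+b^*(f)b(f))^{-1/2}$ is an isometry in $\cP'_1$. If $m\ge0$ and
$F\in\cP_m$, then $FW'^{*m}\in\cP_0=\cP'_0$. Hence $F=(FW'^{*m})W'^m\in\cP'_m$.
Negative degrees follow by taking adjoints.
\end{proof}

Together with the uniqueness of the Fock representation, this classifies the
dynamics.

\begin{corollary}\label{c:class}
Let $V$ and $\widetilde V$ satisfy \eqref{e:short}, with dynamics
$\alpha,\widetilde\alpha$ and internal Hamiltonians $h_k,\widetilde h_k$. The
following conditions are equivalent.
\begin{itemize}
\item[(i)] There is an automorphism $\theta$ of $\oF$ which commutes with the
spatial translations and the gauge transformations and satisfies
$\theta\circ\alpha_t=\widetilde\alpha_t\circ\theta$ for all $t\in\RR$.
\item[(ii)] For every $k\ge2$, the operators $h_k$ and $\widetilde h_k$ have the
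same eigenvalues with the same multiplicities.
\end{itemize}
In particular, if $V$ has no bound clusters of two or more particles, then
$\alpha$ is conjugate to the free dynamics.
\end{corollary}

\begin{proof}
Under (ii) there is a unitary from $\fh$ to $\widetilde\fh$ which preserves
energy, momentum and mass. Its second quantization identifies the two ideal
mixtures, so (i) follows from Theorem~\ref{t:free}.

Assume (i). By Theorem~\ref{t:field}, $\theta=\Ad\Theta$ for a unitary $\Theta$ on
$\cF$. Since $\oF$ is irreducible, $\Theta$ carries $U(x)$, $e^{iuN}$ and
$e^{itH}$ to $U(x)$, $e^{iuN}$ and $e^{it\widetilde H}$ up to phase factors. The
only joint eigenvectors of the translations are the multiples of $\Omega$. So
$\Theta\Omega$ is such a multiple, and all the phase factors equal $1$. Hence
$\Theta$ preserves $\cF_k$, commutes with $P$, and carries $1\otimes h_k$ to
$1\otimes\widetilde h_k$. On the eigenspace $L^2(\RR^s)\otimes\ker(h_k-E)$ the
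momentum has uniform spectral multiplicity $\dim\ker(h_k-E)$. This number is a
unitary invariant, which gives (ii).
\end{proof}

By the virial theorem, the last statement of the corollary applies to every
continuously differentiable potential in the class \eqref{e:short} for which
$x\cdot\nabla V$ is bounded and non-positive.

\section{Conclusions}

Completion in the norms of the $n$-particle spaces makes the algebras invariant
under interacting dynamics. We have seen that the same step removes their thermal
states. The countably decomposable representations contain only finitely many
particles, the KMS states reduce to the vacuum, and the passive states are limits
of unconfined systems at the bottom of their energy spectrum. For short range
forces in three or more dimensions, the isomorphism class of the dynamics depends
on the potential only through the energies and multiplicities of its bound
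clusters.

Enlarging the algebra cannot restore thermal states, since the KMS condition
passes to the subalgebra $\oA_0$. One has to make the algebra smaller. Our
construction uses that the localization of $X_n$ may deteriorate arbitrarily fast
with $n$, and it gives no reason for $X$ to lie in the algebra generated by the
time translates of $\fA$. For $V=0$ that algebra does carry the familiar quasifree
equilibrium states. We have not addressed the existence of KMS states on it in
the interacting case. Our results show that an existence proof has to use some
property of the time translates which general elements of $\oA$ do not have. The
propagation bounds of~\cite{DLL} are an example of such a property.

The spatial translations entered in Lemma~\ref{l:step}, where particles were
moved away at no cost in energy. This is impossible in a fixed harmonic trap.
There the Gibbs states and their limits are KMS states of the time averaged
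algebra~\cite{Bu3}. The uniqueness theorems for $\oA$ and $\oF$ themselves make no
reference to a dynamics and remain valid in that situation.

\appendix
\section{Appendix}

We prove Lemma~\ref{l:fields}. Throughout, $\psi_t=e^{-itH}\psi$. By
\eqref{e:create}, the norm of $\alpha_t(a^*(\psi_t))$ on $\cF_n$ is at most a
constant times $\|\psi\|$, uniformly in $t$. So in the proofs of (i) and (ii) it
suffices to consider vectors $\psi=f\otimes u$, where $f$ is a Schwartz function,
$\|u\|=1$ and $h_ku=Eu$. Then $\psi_t=e^{-itE}f_t\otimes u$ with
$f_t=e^{it\Delta/k}f$. The free evolution satisfies
\begin{equation}\label{e:disp}
\|f_t\|_p\le c\,t^{-s(1/2-1/p)},\qquad2\le p\le\infty,\quad t>0 .
\end{equation}

\subsection{Convergence of the asymptotic fields}

On $\cF_k\otimes\cF_n$ the Hamiltonian of $k+n$ particles differs from
$H_k\otimes1+1\otimes H_n$ by the bounded operator
$I=2\sum_{i\le k<j}V(x_i-x_j)$. For $\Phi\in\cF_n$, Duhamel's formula and
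\eqref{e:create} give
\[
\big(\alpha_{t_2}(a^*(\psi_{t_2}))-\alpha_{t_1}(a^*(\psi_{t_1}))\big)\Phi
=i\binom{n+k}{k}^{1/2}\int_{t_1}^{t_2}e^{itH}\Sym I\,(\psi_t\otimes\Phi_t)\,dt .
\]
For $i\le k$, the position $x_i$ is the center of mass of the cluster plus a
function of its internal coordinates. Integrating first over the center of mass,
we obtain
\[
\|V(x_i-x_j)(\psi_t\otimes\Phi_t)\|
\le\sup_{y\in\RR^s}\|V(\cdot-y)f_t\|_2\,\|\Phi\| .
\]
By \eqref{e:short} there is a number $q$ with $\max(2,s/\nu)<q<s$, and
$V\in L^q(\RR^s)$. H\"older's inequality and \eqref{e:disp}, with $1/p+1/q=1/2$,
bound the supremum by $c\,\|V\|_q\,t^{-s/q}$. This is integrable at infinity. So
the limit exists in norm on $\cF_n$. It belongs to $\cP_k$ by Lemma~\ref{l:poly}.
This proves (i).

\subsection{Commutation relations}

Norm convergence on each $\cF_n$ carries over to adjoints and products. The
relations $[b^*(\varphi),b^*(\psi)]=0$ and $b(\varphi)\Omega=0$ hold already at
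finite times. For the remaining relation we have to show that
$[a(\varphi_t),a^*(\psi_t)]$ tends to $\langle\varphi,\psi\rangle\,1$ in norm on
each $\cF_n$.

For $1\le j\le k$ let $R_j(\psi_t)$ be the integral operator from
$L^2(\RR^{sj})$ to $L^2(\RR^{s(k-j)})$ with kernel $\psi_t$. Its Hilbert--Schmidt
norm is $\|\psi\|$. By Wick's theorem, the commutator is a sum over the number
$j=1,\dots,\min(k,l)$ of contractions. On $\cF_n$ the $j$-th term is a multiple,
independent of $t$, of
\[
\Sym\big(R_j(\psi_t)R_j(\varphi_t)^*\otimes1\big).
\]
If $j=k=l$, the term equals
$\langle\varphi_t,\psi_t\rangle=\langle\varphi,\psi\rangle$. In every other term
$j<k$ or $j<l$. So it suffices to show that the operator norm of $R_j(\psi_t)$
tends to zero for $1\le j<k$.

Approximate $u$ in $L^2$ by a bounded function of compact support. In
Hilbert--Schmidt norm, the resulting error in $R_j(f_t\otimes u)$ is small
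uniformly in $t$. After this replacement the kernel is bounded by $c\,t^{-s/2}$,
according to \eqref{e:disp}. It vanishes unless all $k$ points lie within a fixed
distance of each other. Both groups of variables are non-empty. So the integral
of the modulus of the kernel over either group is at most $c'\,t^{-s/2}$,
uniformly in the other group. Schur's test gives the same bound for the operator
norm. This proves (ii).

\subsection{Completeness}

We use asymptotic completeness for $n$ particles with bounded pair potentials
decaying like $|x|^{-\nu}$, $\nu>1$; see~\cite{SiSo,Gr} and~\cite[Ch.~6]{DeGe}. It
concerns the operator \eqref{e:H} on the full space $L^2(\RR^{sn})$ and reads as
follows. Consider a partition of $\{1,\dots,n\}$ into clusters $C_1,\dots,C_r$.
For each cluster let $\chi_i$ be the product of a square integrable function of
its center of mass and an eigenfunction of its internal Hamiltonian. Then the
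limits
\begin{equation}\label{e:channel}
\lim_{t\to\infty}e^{itH_n}\bigotimes_{i=1}^re^{-itH_{C_i}}\chi_i
\end{equation}
exist. Taken over all partitions and all such vectors, they are total in
$L^2(\RR^{sn})$.

The images of the vectors \eqref{e:channel} under $\Sym$ are therefore total in
$\cF_n$. The projection $\Sym$ commutes with $H_n$ and absorbs the symmetrizations
within the clusters. The latter commute with the cluster Hamiltonians and map
$\chi_i$ to a vector $\psi_i\in\fh_{|C_i|}$. By \eqref{e:create}, the image of
\eqref{e:channel} is thus a positive multiple of
\[
\lim_{t\to\infty}e^{itH}a^*(\psi_{1,t})\cdots a^*(\psi_{r,t})\,\Omega
=b^*(\psi_1)\cdots b^*(\psi_r)\,\Omega .
\]
This proves (iii) and completes the proof of Lemma~\ref{l:fields}. \qed

\end{document}
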